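\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{titlesec}
\titleformat*{\section}{\large\bfseries}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Ex}[theorem]{Example}
\newtheorem{Rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Uh}{\widehat{U}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\begin{center}
{\Large A direct proof of the Lie--Tresse theorem\\[3pt]
for quasi-horizontal Lie pseudo-groups}
\vskip 0.5cm
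Claude. Autonomous unpublished manuscript
\end{center}

\vskip 0.25cm\noindent
{\bf Keywords}: moving frames, Lie pseudo-groups, differential invariants
\vskip 0.25cm\noindent
{\bf 2020 Mathematics subject classification}: 22F05, 53A55, 58H05
\vskip 0.5cm

\begin{abstract}
Arnaldsson's form of the Lie--Tresse theorem, \cite{A2}, asserts that the
Maurer--Cartan forms of order less than $r$ supply generators for the
differential invariants of a quasi-horizontal Lie pseudo-group of order $r$.
We give a short proof by the chain rule and linear algebra. It solves no
differential equation, and it expresses each invariant by one formula on the
whole domain of the moving frame. We also show that the printed statement needs
two corrections: the determining equations have to be taken in involutive form,
and for $r=1$ the commutator invariants have to be included. Without
involutivity, the same proof gives an explicit, larger, finite generating set.
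\end{abstract}

\section{Introduction}

This paper gives a new proof of the main result of \cite{A2}, a version of the
Lie--Tresse theorem with explicit generators. Finite generation of differential
invariants goes back to Lie and Tresse, \cite{T}. Modern proofs rest on Spencer
cohomology, \cite{Ku,KL06,KL16}, where the action need not be free, or on moving
frames and Gr\"obner bases, \cite{OP09}. The attraction of
\cite[Theorem 3.2]{A2} is that its generators can be read off a moving frame of
low order. They are the coefficients $I^a_{A;l}$ of the Maurer--Cartan forms
$\mu^a_A$ with $|A|<r$.

The argument in \cite{A2} passes through the congruence problem for sections. It
uses the congruence theorems of \cite{A1}, repeated application of the
Cauchy--Kovalevskaya theorem, Cartan's equivalence theorem for coframes, and
convergent power series in $n$ independent invariants. We need none of these. We
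extend the given frame to all orders by least squares. The Maurer--Cartan
invariants of each order $k\ge r$ are then the unique solution of a linear
system whose data come from lower orders, and the recurrence formula produces
all other invariants from them. No genericity assumption on the invariants is
made.

Read literally, \cite[Theorem 3.2]{A2} is false, so we must say which statement
is proved here. First, the order of a pseudo-group is defined in \cite{A2} as
the least order from which all determining equations follow. With that
definition the theorem has a counterexample for every $r$
(Example \ref{ex:inv}). It holds when the determining equations are taken in
involutive form, which is a standard convention, \cite{OSV,OV}, and appears to
be the intended one (Remark \ref{rem:order}). Second, the proof in \cite{A2}
counts the commutator invariants among the $I^a_{A;l}$. This is right for
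$r\ge2$, but for $r=1$ they have to be added (Example \ref{ex:comm}).
Theorem \ref{thm:LT} proves the statement with these two corrections. It also
gives finitely many generators when involutivity is not assumed, and it allows
intransitive actions. The dependence of quasi-horizontality on the chart is
discussed in Remark \ref{rem:chart}.

Several ingredients have well-known sources. The two identities of
Lemma \ref{lem:id}, and the device of collecting Maurer--Cartan forms in a power
series, are due to Olver and Pohjanpelto, \cite{OP05,OP08}. The last step of our
proof is the argument by which Hubert, \cite{H07,H09}, building on \cite{FO},
showed that the Maurer--Cartan invariants generate for a finite dimensional Lie
group. The extension of the frame is a form of Cartan's normalization of
torsion. Lemma \ref{lem:alg} is a variant of Guillemin's theorem on
non-characteristic restrictions, \cite{G}, which Kruglikov and Lychagin extended
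to higher order by a spectral sequence, \cite{KL07}; see also \cite{OSV}. As in
\cite{KL07}, we push a cohomology class to ever higher degree. All these
ingredients are proved below.

Section \ref{sec:LG} fixes notation and contains the two identities and the
algebraic lemma. Section \ref{sec:LT} proves the theorem, counts the generators
and gives the counterexamples. The Appendix applies the theorem to free actions.

\section{Lie pseudo-groups and moving frames}\label{sec:LG}

\subsection{Pseudo-groups}

As in \cite{A2} we work in a chart $\cE=\mathcal X\times\mathcal U$, open in
$V=\R^n\times\R^m$, with coordinates $z=(x,u)$. Let $\cH$ be a Lie pseudo-group
on $\cE$ with regular, formally integrable determining equations, all of which
follow from those of order at most $k^*$, where $k^*\ge1$. The $k$-jets of its
elements form a groupoid $\cH_k$, and $\cH_{k+1}\to\cH_k$ is a surjective
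submersion. The target of a jet is written $Z=(X,U)$.

We write jets of vector fields at $Z$ as polynomials in the displacement
$t\in V$. The linearized determining equations of order at most $k$ define a
space $\h_k|_Z$ of polynomial vector fields of degree at most $k$. Its
homogeneous elements of degree $k$ form the \emph{symbol} $\g_k|_Z$. Both spaces
are fibers of vector bundles over $\cE$, and we often omit $Z$. For $e\in V$,
let $\partial_e$ be the derivative with respect to $t$ in the direction $e$.

For $k\ge k^*$ the equations of order $k+1$ arise by differentiation, and so are
affine in the top derivatives. Hence $\partial_e\g_{k+1}\subset\g_k$, and the
jets in $\cH_{k+1}$ lying over the identity $k$-jet at $Z$ are
\begin{equation}\label{eq:ker}
Z+t\longmapsto Z+t+\zeta(t),\qquad \zeta\in\g_{k+1}|_Z .
\end{equation}

On the velocity of a curve of jets $j^\infty\varphi_\epsilon|_{z_\epsilon}$, the
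\emph{Maurer--Cartan form} $\mu_A=(\mu^a_A)$ takes the value
$\partial^A(\dot\varphi\circ\varphi^{-1})(Z)$, where the dot is $d/d\epsilon$.
The forms with $|A|\le k$ are defined on $\cH_{k+1}$, and there they satisfy the
linearized determining equations, \cite{OP05}:
\begin{equation}\label{eq:lin}
\sum_{|A|\le k}\mu_A\,\frac{t^A}{A!}\quad\text{takes its values in }\h_k|_Z .
\end{equation}

\subsection{Equivariant moving frames}

Let $\cS_q\subset J^q(\cE)$, $q\ge1$, be an open invariant set of jets of
sections, and $\cS_\infty$ its preimage in $J^\infty(\cE)$. A smooth map on
$\cS_\infty$ depends, by convention, on jets of some finite order.

A \emph{moving frame of group order} $k\ge1$ is a smooth map
$\rho_k:\cS_\infty\to\cH_k$ such that the source of $\rho_k(\bz)$ is the base
point $z$ of $\bz$ and
\[
\rho_k(\psi\cdot\bz)=\rho_k(\bz)\cdot(j^k\psi|_z)^{-1},\qquad\psi\in\cH .
\]
It is understood that $\rho_k(\bz)$ keeps the section transverse to the fibers.
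The coordinates $X,U,\Uh_J$, $|J|\le k$, of the transformed jet are the
\emph{normalized invariants}. The frame $\widetilde{\mathcal B}_{r,q}$ of
\cite[Theorem 3.2]{A2} is the graph of such a map $\rho_r$, with $Z$ constant. A
\emph{complete} frame is a sequence of frames $\rho_k$ compatible with the
projections.

The first $n$ of the forms $\omega^a=\sum_bZ^a_b\,dz^b$ pull back to an
invariant horizontal coframe. Let $\cD_1,\dots,\cD_n$ be the dual invariant
total derivatives. The \emph{commutator invariants} and the \emph{Maurer--Cartan
invariants} are defined by
\[
[\cD_i,\cD_j]=\sum_lc^l_{ij}\cD_l,\qquad
I^a_{A;l}=(\rho_k^*\mu^a_A)(\cD_l),\quad |A|<k .
\]

It is easiest to compute with the inverse of the frame. If
$\rho_k(\bz)=j^k\varphi|_z$, let $\Psi(t)$ be the Taylor series of
$\varphi^{-1}(Z+t)$ and $\Psi'$ its Jacobian matrix in $t$. Letting $\cD_l$ act
on coefficients, define formal vector fields $\eta_l(t)$ by the Frenet equations
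\begin{equation}\label{eq:frenet}
\cD_l\Psi=\Psi'\,\eta_l .
\end{equation}
Write $\eta^d_l$ for the homogeneous part of degree $d$, and
$\eta^d=(\eta^d_1,\dots,\eta^d_n)$. The frame $\rho_k$ determines $\Psi$ up to
degree $k$, and hence $\eta^0,\dots,\eta^{k-1}$.

An element $\psi\in\cH$ replaces $\Psi$ by $\psi\circ\Psi$. This multiplies both
sides of \eqref{eq:frenet} by $\psi'(\Psi)$, so $\eta_l$ is invariant. In fact,
differentiating $\varphi(\Psi(t))=Z+t$ gives
$\dot\varphi\circ\Psi+(\Psi')^{-1}\dot\Psi=\dot Z$, that is,
\begin{equation}\label{eq:etaI}
\eta_l=\cD_lZ-\sum_AI_{A;l}\,\frac{t^A}{A!}.
\end{equation}
The constant term of $\eta_l$ is
\begin{equation}\label{eq:el}
e_l:=\eta^0_l=\varphi'(z)\,\cD_lz=\big(\omega^a(\cD_l)\big)_a
=(\delta^i_l,\Uh^\alpha_l).
\end{equation}
Thus $e_1,\dots,e_n$ span the tangent plane $L$ of the transformed section at
$Z$.

Split $t=(s,v)$ and $\eta_l=(\xi_l,\phi_l)$ according to $V=\R^n\times\R^m$. For
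a complete frame, the transformed section is the formal graph
\[
v=h(s)=\sum_{|J|\ge1}\Uh_J\,\frac{s^J}{J!}.
\]
In this notation the structure equations and the recurrence formula read as
follows.

\begin{lemma}\label{lem:id}
For a complete frame,
\begin{align}
[\eta_i,\eta_j]&=\cD_i\eta_j-\cD_j\eta_i-\sum_lc^l_{ij}\eta_l,\label{eq:str}\\
h'(s)\,\xi_l(s,h(s))&=\cD_lh(s)+\phi_l(s,h(s)).\label{eq:rec}
\end{align}
\end{lemma}

\begin{proof}
View $\eta_l$ as a derivation in $t$. By \eqref{eq:frenet}, the derivations
$\nabla_l=\cD_l-\eta_l$ annihilate $\Psi$. So does
$[\nabla_i,\nabla_j]-\sum_lc^l_{ij}\nabla_l$, which is the formal vector field
given by the difference of the two sides of \eqref{eq:str}. It vanishes because
$\Psi'$ is invertible.

Next, work along a section $u=f(x)$ and put $G(x,u)=u-f(x)$, so that
$G(\Psi(s,h(s)))=0$. Applying $\cD_l$ and using \eqref{eq:frenet}, we find that
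$(G\circ\Psi)'$ annihilates $\eta_l+(0,\cD_lh)$ along $v=h(s)$. This vector is
therefore tangent to the graph of $h$, which is \eqref{eq:rec}.
\end{proof}

\subsection{Quasi-horizontal Lie pseudo-groups}

\begin{definition}\label{def:qh}
Fix $r\ge k^*$. An $n$-plane $L\subset V$ is \emph{non-characteristic} at $Z$ if
no nonzero element of $\g_r|_Z$ vanishes identically on $L$. We call $\cH$
\emph{quasi-horizontal of order $r$ on $\cS_q$} if the tangent plane of every
jet in $\cS_q$ is non-characteristic at its base point.
\end{definition}

\begin{Rem}\label{rem:chart}
In a fibered chart where $L$ is $du=0$, the condition says that the equations of
order $r$ can be solved for all derivatives of order $r$ that involve some
$u^\alpha$. This is \cite[Definition 2.9]{A2}, which is taken there to hold in
all fibered charts, \cite[Remark 2.10]{A2}. Definition \ref{def:qh} then holds
for every $\cS_q$. If the condition is known in one chart only, some planes may
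be characteristic. The remaining jets form an invariant open set. It is dense,
since it is defined by the full rank of a matrix polynomial in the $u^\alpha_i$,
and the rank is full at $u^\alpha_i=0$. In that case our results apply to this
open dense part of $\cS_q$. The proof in \cite{A2} also passes to a dense
subset.
\end{Rem}

Let $W\subset V$ be a subspace with basis $w_i$ and dual basis $w^i$. The
Spencer operator $\delta=\sum_iw^i\wedge\partial_{w_i}$ acts on exterior forms
on $W$ whose values are polynomial vector fields. Call $W$ \emph{exact from
degree $p$} if every $\delta$-closed element of $\Lambda^jW^*\otimes\g_k$, with
$j\ge1$ and $k\ge p$, lies in $\delta(\Lambda^{j-1}W^*\otimes\g_{k+1})$.

We say that $\cH$ is \emph{involutive at order} $p\ge k^*$ if $V$ is exact from
degree $p$ at every $Z$. This is the usual homological definition. By a theorem
of Serre, \cite[Appendix]{GS}, it is equivalent to Cartan's test for $\g_p$. By
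the $\delta$-Poincar\'e lemma, \cite{Sp}, it holds for all $p$ beyond a bound
depending only on $k^*$ and $\dim V$.

\begin{lemma}\label{lem:alg}
Let $L$ be non-characteristic at $Z$, with basis $e_1,\dots,e_n$. Put
$\partial_l=\partial_{e_l}$ and
$\delta_L\zeta=(\partial_1\zeta,\dots,\partial_n\zeta)$.
\begin{enumerate}
\item[(a)] For $k\ge r$, the map $\delta_L$ is injective on $\g_{k+1}$.
\item[(b)] If $\cH$ is involutive at order $p\ge r$ and $k\ge p$, then every
$(\theta_1,\dots,\theta_n)\in(\g_k)^n$ with
$\partial_i\theta_j=\partial_j\theta_i$ lies in $\delta_L\g_{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $\delta_L\zeta=0$. The derivatives of $\zeta$ of order $k+1-r$ lie
in $\g_r$ and are constant, hence zero, on $L$. So they vanish, and $\zeta=0$.

(b) We show that $L$ is exact from degree $p$, descending from $V$ one dimension
at a time. Let $L\subset W$ and suppose that $W\oplus\R e$ is exact from degree
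$p$. Its Spencer operator is $\delta'=\delta+\lambda\wedge\partial_e$, where
$\delta$ is that of $W$, $\lambda|_W=0$ and $\lambda(e)=1$.

Let $\theta\in\Lambda^jW^*\otimes\g_k$ be closed, with $j\ge1$ and $k\ge p$.
Then $\lambda\wedge\theta$ is $\delta'$-closed, so there are $\g_{k+1}$-valued
forms $\alpha,\beta$ on $W$ with
\[
\lambda\wedge\theta=\delta'(\alpha+\lambda\wedge\beta)
=\delta\alpha+\lambda\wedge(\partial_e\alpha-\delta\beta).
\]
Thus $\alpha$ is closed and $\theta\equiv\partial_e\alpha$ modulo exact forms.
Since $\partial_e$ commutes with $\delta$, we can iterate. For each $N$ we get
$\theta\equiv\partial_e^N\alpha_N$, with $\alpha_N$ closed and
$\g_{k+N}$-valued.

An element of $\g_r$ is determined by its restriction to $L$. Hence
$\partial_e^r\zeta=B\zeta$ on $\g_r$, where $B$ is a square matrix of
homogeneous polynomials of degree $r$ in $\partial_1,\dots,\partial_n$. The same
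equation holds on each $\g_d$, $d\ge r$, as one sees by taking all derivatives
of order $d-r$. By Cramer's rule the scalar operator $\det(\partial_e^r-B)$
annihilates these spaces. So on them, for $N=r(n+m)$, we have
$\partial_e^N=\sum_l\partial_lQ_l$, where the $Q_l$ are scalar constant
coefficient operators, homogeneous of order $N-1$.

Finally $\partial_l=\delta\iota_l+\iota_l\delta$, where $\iota_l$ is contraction
with $e_l\in W$. Therefore
$\partial_e^N\alpha_N=\delta\sum_l\iota_lQ_l\alpha_N$, and $\theta$ is exact.
\end{proof}

\section{The Lie--Tresse theorem}\label{sec:LT}

A \emph{differential invariant} is a smooth function on $\cS_\infty$ fixed by
$\cH$. A family of them \emph{generates} the functions $\Phi(f_1,\dots,f_N)$,
where each $f_i$ is a member of the family or an iterated $\cD$-derivative of
one, and $\Phi$ is smooth on an open set containing the range of
$(f_1,\dots,f_N)$. The generated functions are closed under the $\cD_l$ and
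under further smooth substitutions.

Let $\cH$ be quasi-horizontal of order $r$ on $\cS_q$, and let $\rho_r$ be a
moving frame. Since $\cS_q$ is invariant, the plane $L$ spanned by the vectors
\eqref{eq:el} is non-characteristic at $Z$. So Lemma \ref{lem:alg} applies at
every jet. Give tuples of polynomials the Euclidean inner product of their
coefficients. We complete the frame by making each new $\eta^k$ as short as
possible.

\begin{lemma}\label{lem:ext}
The frame $\rho_r$ extends to a unique complete frame such that
\begin{equation}\label{eq:norm}
\eta^k\perp\delta_L\g_{k+1}\qquad\text{for all }k\ge r .
\end{equation}
\end{lemma}

\begin{proof}
Suppose $\rho_k$ has been found, $k\ge r$. Up to degree $k$, the left side of
\eqref{eq:frenet} involves only $\rho_k$. So each lift of $\rho_k(\bz)$ to
$\cH_{k+1}$ determines a value of $\eta^k$ at $\bz$.

By \eqref{eq:ker}, changing the lift replaces $\Psi(t)$ by $\Psi(t+\zeta(t))$
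with $\zeta\in\g_{k+1}$ arbitrary. Up to degree $k$ this multiplies $\Psi'$ on
the right by $1+\zeta'$, and so replaces $\eta^k_l$ by
$\eta^k_l-\zeta'e_l=\eta^k_l-\partial_l\zeta$. By Lemma \ref{lem:alg}(a),
exactly one lift satisfies \eqref{eq:norm}. Call it $\rho_{k+1}(\bz)$. It is
smooth in $\bz$, being obtained from any smooth local lift by solving a least
squares problem of full rank. It is equivariant because it is unique and
$\eta^k$, $Z$ and $L$ are unchanged under $\Psi\mapsto\psi\circ\Psi$.
\end{proof}

In the setting of \cite{A2} the $Z^a$ below are constants and can be ignored.

\begin{theorem}[Lie--Tresse]\label{thm:LT}
Let $\cH$ be quasi-horizontal of order $r$ on $\cS_q$, and let $\rho_r$ be a
moving frame of group order $r$.
\begin{enumerate}
\item If $\cH$ is involutive at order $r$, then all differential invariants on
$\cS_\infty$ are generated by
\[
Z^a,\qquad I^a_{A;l}\qquad(1\le a\le n+m,\quad 1\le l\le n,\quad |A|<r),
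\]
together with the $c^l_{ij}$ in the case $r=1$.
\item In general, the same holds with $r$ replaced by any $p\ge r$ at which
$\cH$ is involutive, and $\rho_r$ by its extension $\rho_p$ from
Lemma \ref{lem:ext}. In particular, the differential invariants are finitely
generated.
\end{enumerate}
\end{theorem}

\begin{proof}
Part 1 is the case $p=r$ of part 2. Complete the frame by Lemma \ref{lem:ext},
and let $\cA$ be the set of functions generated by the stated family. A
polynomial in $t$ is said to lie in $\cA$ if its coefficients do. By
\eqref{eq:etaI}, $\eta^0,\dots,\eta^{p-1}$ lie in $\cA$. The part of
\eqref{eq:str} of degree $k-1$ is
\begin{equation}\label{eq:strk}
\partial_i\eta^k_j-\partial_j\eta^k_i
=\cD_i\eta^{k-1}_j-\cD_j\eta^{k-1}_i-\sum_lc^l_{ij}\eta^{k-1}_l
-\sum_{0<d<k}[\eta^d_i,\eta^{k-d}_j].
\end{equation}
For $k=1$ the first $n$ components of the right side are the $-c^l_{ij}$, by
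\eqref{eq:el}. So the $c^l_{ij}$ lie in $\cA$ if $p\ge2$. If $p=1$ they are
among the generators.

\emph{Every $\eta^k$ lies in $\cA$.} Let $k\ge p$ and assume this in lower
degrees. By \eqref{eq:lin} and \eqref{eq:etaI},
\begin{equation}\label{eq:link}
\eta^0_l+\dots+\eta^k_l-\cD_lZ\in\h_k|_Z .
\end{equation}
Express \eqref{eq:norm} and \eqref{eq:link} as the vanishing of the orthogonal
projections onto $\delta_L\g_{k+1}$ and $\h_k^\perp$. Together with
\eqref{eq:strk} they form a linear system
\[
M\eta^k=b .
\]
Both subspaces have constant dimension, so $M$ is a smooth function of
$(Z,\Uh^\alpha_l)$ on the open set where $L$ is non-characteristic. Hence the
entries of $M$ lie in $\cA$, and by induction so do those of $b$.

Suppose $M\theta=0$. The homogeneous forms of \eqref{eq:link} and
\eqref{eq:strk} say that $\theta_l\in\g_k$ and
$\partial_i\theta_j=\partial_j\theta_i$. By Lemma \ref{lem:alg}(b),
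$\theta\in\delta_L\g_{k+1}$. By \eqref{eq:norm}, $\theta$ is also orthogonal to
this space, so $\theta=0$. Thus $M$ is injective at every jet, and
\[
\eta^k=(M^TM)^{-1}M^Tb
\]
lies in $\cA$.

\emph{Every differential invariant lies in $\cA$.} Compare the coefficients of
$s^J$ in \eqref{eq:rec}. Since $h(0)=0$ and $\xi_l(0)$ is the $l$th unit vector,
we obtain for $|J|\ge1$
\[
\Uh_{J,l}=\cD_l\Uh_J+P_{J,l},
\]
where $P_{J,l}$ is a polynomial in the coefficients of $\eta_l$ and the $\Uh_K$
with $1\le|K|\le|J|$. The first order invariants $\Uh_l$ lie in $\cA$ by
\eqref{eq:el}, so by induction all $\Uh_J$ do. A differential invariant $F$ has
the same value at a jet and at its image under the frame. Therefore
\[
F(x,u,\dots,u_J,\dots)=F(X,U,\dots,\Uh_J,\dots)\in\cA. \qedhere
\]
\end{proof}

\begin{Rem}
Two jets at which the generators and all their derivatives agree have the same
normalized invariants. They therefore lie on one orbit in every $J^k(\cE)$. If
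$Z$ and the $\Uh^\alpha_l$ are normalized to constants, then $M$ is constant,
and each $\Uh_J$ is a polynomial in the generators and their derivatives.
\end{Rem}

\begin{Rem}
All our computations take place along one section. So if $\cS_q$ is only an
invariant submanifold, as on a singular branch of an equivalence problem, the
same formulas hold along every section whose $q$-jets stay in $\cS_q$.
\end{Rem}

\begin{Rem}
The proof in \cite{A2} works where there are $n$ functions $f_1,\dots,f_n$,
among the $I^a_{A;l}$ and their derivatives, with $\det(\cD_lf_k)\ne0$. There
the equations $[\cD_i,\cD_j]f_k=\sum_lc^l_{ij}\cD_lf_k$ can be solved for the
$c^l_{ij}$, a trick used in \cite{HO}. On that set the commutator invariants are
redundant for $r=1$ as well.
\end{Rem}

\subsection{The size of the generating set}

Let $Z$ be constant, and let $d=\dim\h_{p-1}$ be the fiber dimension of
$\cH_{p-1}\to\cE$. For each $l$, the $I^a_{A;l}$ with $|A|<p$ describe a vector
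in the fixed space $\h_{p-1}|_Z$, and $n$ of its coordinates are constant by
\eqref{eq:el}. So for $p\ge2$ there is a generating set with at most
\[
n(d-n)
\]
elements. For $p=r$ this is the bound of \cite[Section 3.1]{A2} for transitive
actions. For $p=1$ we add $n\binom n2$ commutator invariants. The next two
examples show that neither these invariants nor involutivity can be omitted from
part 1 of the theorem.

\begin{Ex}\label{ex:comm}
Let $\cH$ act on surfaces $u=u(x,y)$ by
\[
(x,y,u)\mapsto(f(x),g(y),u+b),
\]
with $f$ and $g$ local diffeomorphisms. Its determining equations are
\[
X_y=X_u=Y_x=Y_u=U_x=U_y=0,\qquad U_u=1 .
\]
The symbol $\g_k$, $k\ge1$, is spanned by $((t^1)^k,0,0)$ and $(0,(t^2)^k,0)$.
So $\cH$ is quasi-horizontal of order $1$ in every fibered chart. It is
involutive at order $1$, since the Cartan characters are $2,0,0$ and
$\dim\g_2=2$.

On $u_xu_y\ne0$, the normalizations $X=Y=U=0$ and $\Uh_X=\Uh_Y=1$ give the frame
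$f'=u_x$, $g'=u_y$. All $I^a_{A;l}$ with $|A|<1$ are constant. However, with
$\cD_1=u_x^{-1}D_x$ and $\cD_2=u_y^{-1}D_y$,
\[
[\cD_1,\cD_2]=K(\cD_1-\cD_2),\qquad K=\frac{u_{xy}}{u_xu_y},
\]
and $K$ is a nonconstant invariant. So the $I^a_{A;l}$ alone do not generate. By
Theorem \ref{thm:LT}, $K$ does.
\end{Ex}

\begin{Ex}\label{ex:inv}
Fix $r\ge1$, and let $\cH$ act on curves $(y(x),u(x),w(x))$ by
\[
(x,y,u,w)\mapsto(x+a,\;y+b,\;u+P(x),\;w+Q(y)),
\]
where $P$ and $Q$ are polynomials of degree at most $r$ with the same
coefficient in degree $r$. First order equations express that $X-x$ and $Y-y$
are constant, that $U-u$ depends only on $x$, and that $W-w$ depends only on
$y$. The one further equation is $\partial_x^rU=\partial_y^rW$, whose
derivatives give $\partial_x^{r+1}U=\partial_y^{r+1}W=0$. So $\cH$ has order $r$
in the sense of \cite[Remark 2.2]{A2}.

The symbol $\g_r$ is spanned by $\zeta=(0,0,(t^1)^r,(t^2)^r)$, and $\g_{r+1}=0$.
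Hence $\cH$ is quasi-horizontal of order $r$ in every fibered chart. It is
involutive at order $r+1$ but not at order $r$.

On $y_x\ne0$ we obtain a frame by normalizing to zero the point $Z$, the
derivatives of $u$ up to order $r$, and those of $w$ up to order $r-1$. Here
$\cD_1=D_x$. On a curve $y=x$, $u=w=f(x)$, we have
\[
\Psi(t)=\big(x+t^1,\;x+t^2,\;t^3+T(t^1),\;t^4+T(t^2)\big),\qquad
T(s)=\sum_{k\le r}f^{(k)}(x)\frac{s^k}{k!}.
\]
Since $D_xT=T'+f^{(r+1)}(x)s^r/r!$, equation \eqref{eq:frenet} gives
\[
\eta_1=(1,1,0,0)+f^{(r+1)}(x)\,\zeta/r! .
\]
On these curves the $I^a_{A;1}$ with $|A|<r$ are constants independent of $f$,
and there are no commutator invariants. The invariant $D_x^{r+1}u=f^{(r+1)}(x)$
takes arbitrary values, so it is not generated. It appears at $|A|=r$, as part 2
of the theorem allows.
\end{Ex}

\begin{Rem}\label{rem:order}
The applications in \cite{A2} use the involutive order. For a Lie group $G$,
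Section 3.1 there takes $\dim\cH_{r-1}=\dim G$, which means $\g_r=0$. Example
3.4 there assigns order $2$ to $(x,u)\mapsto(\lambda x+a,\lambda u+b)$. The
determining equations of this group follow from $X_u=U_x=0$ and $U_u=X_x$, but
they become involutive only at order $2$.
\end{Rem}

\section*{Appendix: Free actions}

The frames of \cite{OP08,OP09} are built for free actions, and there
quasi-horizontality is automatic. Suppose that $\cH_q$ acts freely on $\cS_q$,
with $q>k^*$. Take a section through $z$ whose $q$-jet lies in $\cS_q$, and let
$\zeta\in\g_q|_z$ vanish on its tangent plane. Then $\zeta(t)=O(|t|^{q+1})$ for
$z+t$ on the section. So the element $z+t\mapsto z+t+\zeta(t)$ of $\cH_q$, given
by \eqref{eq:ker}, fixes the $q$-jet, and freeness forces $\zeta=0$. Thus $\cH$
is quasi-horizontal of order $q$ on $\cS_q$. Part 2 of Theorem \ref{thm:LT} now
gives finite generation on the whole domain of any moving frame $\rho_q$ of the
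free action.

\end{document}
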